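\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ts}{\tilde{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Alternating signs for higher Thom polynomials]
{Alternating signs for higher Thom polynomials\\ of equidimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the signs in the higher Thom polynomials, i.e.\ the equivariant
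Segre-Schwartz-MacPherson classes, of contact singularities of maps between complex manifolds of
equal dimension. In the lowest degree these signs are given by a theorem of Pragacz and Weber.
In higher degrees a sign rule is predicted by work of Feh\'er and Rim\'anyi, and Rim\'anyi
has computed the classes up to degree eight. We prove the rule in every degree, both in the Schur basis
and in the basis coming from Schubert cells, for all singularities of Mather's nice
dimensions and for the full series $A_n$ and $I_{a,b}$. We also obtain closed formulas for the fold
and the cusp. The proof combines a vanishing theorem for transversal intersections with a new
result on these singularities: their contact orbits are affine varieties.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite map germs $(\bC^m,0)\to(\bC^m,0)$ up to contact equivalence. Such a
singularity is determined by its local algebra $Q$, a finite-dimensional complete intersection,
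and its jets form an orbit $\eta(Q)$ whose codimension $\kappa=\kappa(Q)$ does not depend on $m$.
Ohmoto's \emph{higher Thom polynomial}, or \emph{SSM-Thom polynomial}, $T(Q)$ is the equivariant
Segre-Schwartz-MacPherson class of this orbit \cite{Oh}. It is a power series in the Chern classes $c_i$ of a map,
and it has two natural expansions
$$T(Q)=\sum_\lambda u_\lambda(Q)\,s_\lambda=\sum_\lambda t_\lambda(Q)\,\ts_\lambda\:.$$
Here $s_\lambda=\det(c_{\lambda_i+j-i})$ is a Schur function, and $\ts_\lambda=s_\lambda+\ldots$ is the stable
Segre-Schwartz-MacPherson class of a Schubert cell, introduced by Feh\'er and Rim\'anyi \cite{FR}.
Our subject is the sign rule
\begin{equation}\label{rule}
(-1)^{|\lambda|-\kappa}\,t_\lambda(Q)\geq 0\quad\text{and}\quad
(-1)^{|\lambda|-\kappa}\,u_\lambda(Q)\geq 0\qquad\text{for all partitions $\lambda$.}
\end{equation}

For a closed submanifold $Z$ with globally generated normal bundle $N$, the corresponding class is
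$c(N)^{-1}\cap[Z]$, and its components are alternately effective and anti-effective.
But $\eta(Q)$ is not closed. Its boundary contains infinitely many orbits, which have not been classified,
and more of them enter $T(Q)$ as the degree grows.
Only the lowest degree $|\lambda|=\kappa$ is unaffected. There $T(Q)$ is the
classical Thom polynomial, and (\ref{rule}) is the positivity theorem of Pragacz and Weber \cite{PW}.

For the higher degrees, Feh\'er and Rim\'anyi \cite[Sec.~1.5]{FR} conjectured a sign pattern in two steps:
from the class of a singularity to the $\ts_\lambda$, and from these to the Schur functions.
The second step was proved by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. For degeneracy loci of ordinary, symmetric and
skew-symmetric matrices the signs in the first step are known \cite{FR,Ri3}. For contact singularities
the signs of both expansions appear among the conjectural statements in Rim\'anyi's survey \cite[Sec.~7]{Ri1}.
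The first step was originally phrased as non-negativity, but the value
$$T(A_1)=\ts_1-\ts_2+(\ts_3+2\ts_{21})-(\ts_4+4\ts_{31})+\ldots$$
found in \cite{Ri2} shows that here it has to be read as in (\ref{rule}).
The interpolation method of \cite{Ri2} gives $T(Q)$ up to degree $8$. It therefore concerns the singularities
with $\kappa\leq 8$, which are those of Mather's \emph{nice dimensions} \cite{Ma6}. They all occur in the following list.

\begin{thm}\label{main}
Let $Q$ be one of the algebras
\begin{gather*}
A_n=\bC[x]/(x^{n+1})\quad(n\geq 0)\:,\qquad I_{a,b}=\bC[x,y]/(xy,x^a+y^b)\quad(2\leq a\leq b)\:,\\
\bC[x,y]/(x^2,y^3)\:,\qquad \bC[x,y]/(x^2+y^3,xy^2)\:.
\end{gather*}
Then the sign rule \textup{(\ref{rule})} holds in all degrees. In particular it holds for every equidimensional
singularity of the nice dimensions.
\end{thm}

We first identify $t_\lambda(Q)$, for arbitrary $Q$, with the Euler characteristic of the intersection of a Schubert cell
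and a singularity locus in a Grassmannian. This uses Sch\"urmann's intersection formula \cite{Sch}. The sign then
comes from a vanishing argument of Sch\"urmann, Simpson and Wang \cite{SSW}, which needs both sets to be affine.
For the singularity locus this is a consequence of our main geometric result.

\begin{thm}\label{affine}
Let $Q$ be a local complete intersection algebra with $\dim_\bC Q=\mu<\infty$. Assume that
\begin{enumerate}
\item $Q$ is quasi-homogeneous and $\kappa(Q)\leq\mu$, or
\item $\kappa(Q')\leq\kappa(Q)$ for every local complete intersection $Q'$ with $\dim_\bC Q'=\mu$.
\end{enumerate}
Then $\eta(Q)$ is an affine variety, for every $m$ and for jets of any order $k\geq\mu$.
Each algebra in Theorem \ref{main} satisfies one of these two conditions.
\end{thm}

The sign rule follows for all algebras as in Theorem \ref{affine}. The Euler characteristics can
sometimes be evaluated as well. Rim\'anyi \cite{Ri2} points out that the terms of degree $>8$ are not known even for the cusp $A_2$.
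To state the answer, write $\lambda=[d;\alpha,\beta]$ if the Durfee square of $\lambda$ has side $d$,
with $\alpha_i=\lambda_i-d$ and $\beta_i=\lambda'_i-d$ for $i\leq d$, where $\lambda'$ is the conjugate partition. The series
$$G_d(Q):=\sum_{\alpha,\beta}t_{[d;\alpha,\beta]}(Q)\cdot\ts_\alpha(x_1,\dots,x_d)\cdot\ts_\beta(y_1,\dots,y_d)\qquad(d\geq 0)$$
together determine $T(Q)$. Put
$$\cS_x h:=\frac{(1+x_1-x_2)\,h(x_1,x_2)-(1+x_2-x_1)\,h(x_2,x_1)}{x_1-x_2}\:,$$
and define $\cS_y$ in the same way.

\begin{thm}\label{cusp}
For the fold and the cusp, the only non-zero series $G_d$ are
\begin{gather*}
G_1(A_1)=\frac{1}{1+2x_1+y_1}\:,\qquad
G_1(A_2)=\frac{2x_1+y_1}{(1+2x_1+y_1)(1+3x_1+y_1)}\:,\\
G_2(A_2)=-\cS_x\cS_y\left(\frac{G_1(A_2)}{(1+x_1+x_2+y_1)(1+2x_1+y_2)}\right).
\end{gather*}
\end{thm}

Theorem \ref{affine} also has a consequence for individual maps, with no genericity assumption.

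\begin{cor}\label{maps}
Let $F:M\to N$ be a morphism of smooth complex varieties of equal dimension, and let $Y\subset M$ be the set of
points where $F$ has local algebra $Q$, with $Q$ as in Theorem \ref{affine}. Then the boundary of each
irreducible component of $Y$ is empty or of pure codimension one in its closure.
If $M$ is projective, $T^*M$ is globally generated and $Y$ is smooth of pure dimension $d$, then $(-1)^d\chi(Y)\geq 0$.
\end{cor}

Let us be precise about what is not proved here. For an arbitrary complete intersection $Q$ we reduce
(\ref{rule}) to the question whether $\eta(Q)$ is affine, but we do not answer this question beyond Theorem \ref{affine}.
We also do not treat maps of relative dimension $\ell>0$. There the first inequality of (\ref{rule}) is false, since the immersions have the class
$\sum_{\lambda_1\leq\ell}\ts_\lambda$ by \cite[Thm.~9.1]{FR}. For $\ell=1$ this class is $1-s_2+\ldots$, so that
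the second inequality fails too.

\section{Affine singularity classes}

All varieties and stratifications are complex algebraic. Fix $Q$ with $\dim_\bC Q=\mu$, an integer $k\geq\mu$, and an integer
$m\geq 1$ which is at least the embedding dimension of $Q$. Let $J$ be the vector space of polynomial maps $f:\bC^m\to\bC^m$ of degree
$\leq k$ with $f(0)=0$. With $\fm=(x_1,\dots,x_m)$ we put
$$Q_f:=\bC[[x]]/\big((f_1,\dots,f_m)+\fm^{k+1}\big)\:,$$
$$M_\mu:=\{f\in J\mid\dim_\bC Q_f=\mu\}\:,\qquad \eta=\eta(Q):=\{f\in J\mid Q_f\simeq Q\}\:.$$
For $f\in M_\mu$ the ideal $\fm^k$ maps to zero in $Q_f$. So $Q_f=\bC[[x]]/(f)$ by Nakayama's lemma, and $Q_f$ is a complete intersection.
By Mather \cite{Ma4}, $\eta$ is one orbit of the contact group. Hence it is a smooth, irreducible and locally closed subvariety of $J$.

For a constructible subset $Z$ of a manifold $X$, let $c_*(Z)$ be its Chern-Schwartz-MacPherson class, and let
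$s(Z):=c(TX)^{-1}\cdot c_*(Z)$, viewed in the cohomology of $X$. The class $s(\eta)$, taken equivariantly for the linear groups of source and target,
depends only on the quotient classes $c_i$, and as a series in these it is independent of $m$ and $k$ (see \cite{Oh,Ri2}). This series is $T(Q)$.
We evaluate such series on finitely many variables by $\sum_i c_i=\prod_j(1-x_j)^{-1}$, and on a vector bundle by taking its Chern roots for the $x_j$.
We need the following three results.

\begin{itemize}
\item[(S1)] Let $\Sigma$ be a union of strata of an invariant Whitney stratification of a representation of a linear algebraic group.
Let $\sigma$ be a section of an associated vector bundle on a projective manifold, transversal to these strata.
Then $s(\sigma^{-1}(\Sigma))$ is the equivariant class $s(\Sigma)$, evaluated on the bundle (\cite{Oh}, see also \cite[Sec.~2.2]{FR}).
\item[(S2)] Let $Z$ and $C$ be unions of strata of two mutually transversal Whitney stratifications of a projective manifold $X$.
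Then $c_*(Z\cap C)=s(Z)\cdot c_*(C)$ by \cite[Thm.~1.2]{Sch}. In particular $\chi(Z\cap C)=\int_X s(Z)\cdot c_*(C)$.
\item[(S3)] The series $\ts_\lambda(x_1,\dots,x_m)$ is the $GL_m$-equivariant class $s$ of the matrix Schubert cell of type $\lambda$
consisting of injective maps $\bC^m\to\bC^N$ (see \cite{FR}, \cite[Sec.~2.2]{Ri3}). The coefficient of $s_\nu$ in $\ts_\lambda$,
multiplied by $(-1)^{|\nu|-|\lambda|}$, is non-negative \cite[Sec.~4.1]{AMSS}.
\end{itemize}

Let $X$ be the Grassmannian of $m$-dimensional subspaces $S\subset\bC^N$, and fix a complete flag $E_\bullet$ in $\bC^N$.
Let $C_\lambda\simeq\bC^{|\lambda|}$ be the Schubert cell of all $S$ for which $\dim(S\cap E_j)$ jumps at the
indices $j=\lambda_i+m+1-i$. Consider a polynomial map
$$F=F_1+\dots+F_k:\bC^N\to\bC^m\:,$$
with $F_i$ homogeneous of degree $i$, and the singularity locus
$$Z:=\{S\in X\mid Q_{F|S}\simeq Q\}\:.$$

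\begin{thm}\label{euler}
Assume $m,N-m\geq|\lambda|$, and let $F$ be general. Then $Z$ is empty or smooth of pure codimension $\kappa$, and it is a union of strata of a Whitney
stratification of $X$ transversal to all Schubert cells. Moreover
\begin{equation}\label{eq-euler}
t_\lambda(Q)=\chi(Z\cap C_\lambda)\:.
\end{equation}
\end{thm}

\begin{proof}
Choose a Whitney stratification of $J$ which is invariant under the group $GL_m$ of the source, and for which $\eta$ is a union of strata.
For each injective linear map $\varphi:\bC^m\to\bC^N$, the map $F\mapsto F\circ\varphi\in J$ is a linear surjection.
By generic smoothness, for general $F$ the map $\varphi\mapsto F\circ\varphi$ is therefore transversal to all strata, even after restriction
to the set of those $\varphi$ whose image lies in a given Schubert cell.
The preimages of the strata descend to a Whitney stratification of $X$ with the stated properties.
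Write $S$ also for the tautological bundle. By (S1), applied to the section $S\mapsto F|S$, we have
$$s(Z)=T(Q)(S^*)\:.$$

Let $C^\nu$ be the opposite Schubert cell of type $\nu$, which has codimension $|\nu|$. By (S3) and (S1), applied to the inclusion $S\subset\bC^N$,
we have $s(C^\nu)=\ts_\nu(S^*)$. Opposite Schubert stratifications are transversal. The intersection $C^\nu\cap C_\lambda$
is stable under a maximal torus of $GL_N$, with one fixed point if $\nu=\lambda$ and none otherwise. So (S2) gives
\begin{equation}\label{dual}
\int_X\ts_\nu(S^*)\cdot c_*(C_\lambda)=\delta_{\nu\lambda}
\end{equation}
for all $\nu$ indexing a cell of $X$, in particular for $|\nu|\leq|\lambda|$. For $|\nu|>|\lambda|$ the integral vanishes
for degree reasons. Another application of (S2) now yields
$$\chi(Z\cap C_\lambda)=\int_X T(Q)(S^*)\cdot c_*(C_\lambda)=t_\lambda(Q)\:.\qedhere$$
\end{proof}

The next lemma is the vanishing argument of \cite{SSW}, where it is used for generic translates in a homogeneous variety.
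We include the proof in the form needed here.

\begin{lem}\label{vanishing}
In the situation of \textup{(S2)}, assume that $Z$ and $C$ are locally closed, smooth, pure-dimensional and affine.
Put $Y:=Z\cap C$ and $d:=\dim Z+\dim C-\dim X$, and let $\overline{Y}$ be the closure of $Y$ in $C$.
Then $H^p(\overline{Y},\overline{Y}\setminus Y;\bQ)=0$ for $p\neq d$. In particular $(-1)^d\chi(Y)\geq 0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is not empty, so that it is smooth of pure dimension $d$. Consider the cartesian diagram of inclusions
$$\begin{CD}
Y @> j' >> C\\
@V i' VV @VV i V\\
Z @>> j > X\:,
\end{CD}$$
and let $a,b$ be the codimensions of $C,Z$ in $X$. The micro-support of a complex which is constructible for a Whitney
stratification lies in the union of the conormal bundles of the strata (see \cite[Ch.~VIII]{KS}, \cite[Ch.~4]{Sch-book}).
So by transversality the micro-supports of $i_!\bQ_C$ and $j_!\bQ_Z$ meet only in the zero section.
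For the same reason $i$ is non-characteristic for $j_!\bQ_Z$, and $j$ is non-characteristic for $Ri_*\bQ_C$.
By \cite[Prop.~5.4.13 and 5.4.14]{KS} this implies
\begin{equation*}\begin{split}
Ri_*\bQ_C[-2a]\otimes j_!\bQ_Z&\simeq R\mathcal{H}om(i_!\bQ_C,\bQ_X)\otimes j_!\bQ_Z
\simeq R\mathcal{H}om(i_!\bQ_C,j_!\bQ_Z)\\
&\simeq Ri_*i^!j_!\bQ_Z\simeq Ri_*j'_!\bQ_Y[-2a]\:,
\end{split}\end{equation*}
as well as
$$j^*Ri_*\bQ_C\simeq j^!Ri_*\bQ_C[2b]\simeq Ri'_*j'^!\bQ_C[2b]\simeq Ri'_*\bQ_Y\:.$$
With the projection formula we get $Ri_*j'_!\bQ_Y\simeq j_!Ri'_*\bQ_Y$. As $X$ is compact, Verdier duality on $Z$ gives
$$H^p(C,j'_!\bQ_Y)\simeq H^p_c(Z,Ri'_*\bQ_Y)\simeq H^{2d-p}(Z,i'_!\bQ_Y)^*\:.$$
By Artin's theorem \cite[Sec.~4.1]{BBD}, a constructible sheaf on an affine variety, with support of dimension $d$,
has no cohomology in degrees $>d$. So the left hand side vanishes for $p>d$, and the right hand side for $p<d$.
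The left hand side is the relative cohomology group of the statement, and the Euler characteristic of this pair is $\chi(Y)$.
\end{proof}

\begin{thm}\label{sign}
If $\eta(Q)$ is affine for all large $m$, then $Q$ satisfies the sign rule \textup{(\ref{rule})}.
\end{thm}

\begin{proof}
Given $\lambda$, choose $m$ large and $N,F$ as in Theorem \ref{euler}. Put
$$\widetilde{Z}:=\{\varphi\in\Hom(\bC^m,\bC^N)\mid F\circ\varphi\in\eta\}\:.$$
This is the preimage of the affine variety $\eta$ under a morphism of affine spaces, hence it is affine.
Every $\varphi\in\widetilde{Z}$ is injective. Otherwise $F\circ\varphi$ would vanish on a line, so that
$\dim_\bC Q_{F\circ\varphi}\geq k+1>\mu$. Therefore $\widetilde{Z}\to Z$ is a principal $GL_m$-bundle, and $Z$
is affine, being the quotient of an affine variety by a reductive group.

Now Lemma \ref{vanishing} applies to $Z$ and $C_\lambda$, with $d=|\lambda|-\kappa$. Together with (\ref{eq-euler})
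it gives the first inequality in (\ref{rule}). The second one follows from the first and (S3).
\end{proof}

So Theorem \ref{main} is a consequence of Theorem \ref{affine}, which is proved in the next section.
Before that, we evaluate (\ref{eq-euler}) in two examples, which together prove Theorem \ref{cusp}.

\begin{ex}[The fold]\label{ex-fold}
For general $F$ we have $\bC^N=B\oplus K$, with $B:=E_m$ and $K:=\ker F_1$. We identify $B$ with the target by means of $F_1$.
The flag $E_\bullet$ induces flags in $K\simeq\bC^N/B$ and in $B^*$. For $S\in X$ let $P\subset K$ be the projection of $S$,
and let $P'\subset B^*$ be the annihilator of $S\cap B$. Reading off the jumps above and below the index $m$, one finds for $\lambda=[d;\alpha,\beta]$ that
$$S\in C_\lambda\quad\Longleftrightarrow\quad(P,P')\in C_\alpha\times C_\beta\subset Gr(d,K)\times Gr(d,B^*)\:.$$
The germ $F|S$ has corank one exactly if $S\cap K$ is a line $\bC v$. Then $F_1(S)=\ker\tau$ for some non-zero
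$\tau\in B^*$, and $S/\bC v$ is the graph of a linear map
$$\phi:\ker\tau\to K/\bC v\:.$$
Here $P/\bC v$ is the image of $\phi$, and $P'$ is the annihilator of its kernel. In particular $\phi$ has rank $d-1$ if $S\in C_\lambda$.

Such a germ is a fold if and only if $\tau(F_2(v))\neq 0$. For $d\geq 2$, scaling $\phi$ defines a free $\bC^*$-action
on $Z\cap C_\lambda$, so that $t_\lambda(A_1)=0$. For $d=1$, the set $Z\cap C_\lambda$ is the intersection of $C_\alpha\times C_\beta$
with the complement of a general divisor of bidegree $(2,1)$ in $\bP(K)\times\bP(B^*)$. If $x_1,y_1$ are the hyperplane classes,
this complement has the class $s=(1+2x_1+y_1)^{-1}$. By (S2) and (\ref{dual}), $t_\lambda(A_1)$ is the coefficient of
$\ts_\alpha(x_1)\ts_\beta(y_1)$ in this series, as claimed. Since $\ts_a(x)=x^a/(1+x)^{a+1}$, the result can be written as
$$T(A_1)=\sum_{a\geq b\geq 0}(-1)^{a-b}\,2^b\binom{a}{b}\,\ts_{(a+1,1^b)}\:.$$
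\end{ex}

\begin{ex}[The cusp]
We keep this notation and put
$$w:=F_2(v)\in B\:,\qquad\omega:=\tau\circ dF_2(v)|K\:,\qquad\gamma:=\tau\big(F_3(v)-dF_2(v)w\big)\:.$$
Assume $\tau(w)=0$, so that $\omega$ descends to $K/\bC v$. Along the curve $tv-t^2(w+\phi(w))$ in $S$, the map $F$ vanishes to order at least three.
The germ $F|S$ is a cusp if and only if $\tau$ does not annihilate the coefficient of $t^3$. So the cusps are given by
\begin{equation}\label{eq-cusp}
\tau(w)=0\quad\text{and}\quad\gamma\neq\omega(\phi(w))\:.
\end{equation}
For $d=1$ we have $\phi=0$. Then $\tau(w)$ and $\gamma$ are general forms of bidegrees $(2,1)$ and $(3,1)$,
and we get $G_1(A_2)$ as in Example \ref{ex-fold}.

Let $d\geq 2$, and fix $v,\tau$ with $\tau(w)=0$. On a punctured line $\bC^*\phi$, the condition (\ref{eq-cusp}) defines a set of Euler characteristic $-1$
if $\gamma$ and $\omega(\phi(w))$ are both non-zero, and of Euler characteristic $0$ otherwise. Hence $-t_\lambda(A_2)$ is the
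Euler characteristic of the set $W$ of all triples $([v],[\tau],[\phi])$ with
$$(P,P')\in C_\alpha\times C_\beta\:,\qquad\tau(w)=0\:,\qquad\gamma\neq 0\:,\qquad\omega(\phi(w))\neq 0\:.$$
For fixed $v,\tau$ the first condition is invariant under the Borel subgroup of $GL(\ker\tau)\times GL(K/\bC v)$ preserving the induced flags.
Some maximal torus of this Borel subgroup preserves $\bC w$ and $\bC\omega$, and so acts on the fiber of $W$ over $([v],[\tau])$.
Its fixed points $[\phi]$ have rank one. Thus $\chi(W)=0$ for $d\geq 3$.

For $d=2$ a triple is the same as a pair of flags $\bC v\subset P\subset K$ and $\bC\tau\subset P'\subset B^*$.
On the product of the two flag manifolds, let $x_1,x_2,y_1,y_2$ be the first Chern classes of the duals of $\bC v$, $P/\bC v$, $\bC\tau$, $P'/\bC\tau$.
The equation $\tau(w)=0$ defines a divisor of class $2x_1+y_1$. From it we have to remove the zeros of $\gamma$, of $\omega$ on $P/\bC v$,
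and of $w$ on $P'/\bC\tau$. These are divisors of classes
$$3x_1+y_1\:,\qquad x_1+x_2+y_1\:,\qquad 2x_1+y_2\:.$$
At each point the values of the four equations depend submersively on $(F_2,F_3)$. So for general $F$ they have normal crossings and are
transversal to the Schubert strata, and the locus which they define has the class
$$h=\frac{2x_1+y_1}{(1+2x_1+y_1)(1+3x_1+y_1)(1+x_1+x_2+y_1)(1+2x_1+y_2)}\:.$$
Let $\pi$ be the projection to $Gr(2,K)\times Gr(2,B^*)$. Since the classes $s$ commute with smooth pullback,
$$c_*\big(\pi^{-1}(C_\alpha\times C_\beta)\big)=(1+x_1-x_2)(1+y_1-y_2)\cdot\pi^*c_*(C_\alpha\times C_\beta)\:.$$
Moreover $\pi_*$ is the product of the divided differences in $x$ and in $y$. By (S2) and (\ref{dual}), $\chi(W)$ is therefore the coefficient of
$\ts_\alpha(x_1,x_2)\ts_\beta(y_1,y_2)$ in $\cS_x\cS_yh$. This is the formula for $G_2(A_2)$. The first terms are
$$T(A_2)=(2\ts_2+\ts_{11})-(6\ts_3+6\ts_{21})+(14\ts_4+26\ts_{31}+5\ts_{22}+5\ts_{211})-\ldots\:,$$
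and they agree with the expansion in Chern monomials given in \cite{Ri2}.
\end{ex}

\section{Residues and contact orbits}

We keep the notation $J$, $M_\mu$ and $\eta$ of the previous section. For $\mu=1$ the orbit $\eta$ is the complement of the hypersurface $\det df(0)=0$, so we
assume $\mu\geq 2$. The equality of the dimensions of source and target enters through the \emph{B\'ezoutian} of a polynomial map $g:\bC^m\to\bC^m$. This is
$\Delta_g(x,y):=\det(a_{ij})$, with
$$a_{ij}:=\frac{g_i(y_1,\dots,y_{j-1},x_j,\dots,x_m)-g_i(y_1,\dots,y_j,x_{j+1},\dots,x_m)}{x_j-y_j}\:.$$
Assume that $g(0)=0$ and that $A=\bC[[x]]/(g)$ is finite-dimensional, and view $\Delta_g$ in $A\otimes A$. Scheja and Storch \cite[Sec.~3]{SS} proved that
\begin{equation}\label{SS}
A^*\to A\:,\qquad\rho\mapsto(\rho\otimes id)(\Delta_g)
\end{equation}
is an isomorphism of $A$-modules. In particular the socle of $A$ is the line spanned by the image $\Delta_g(0,y)$ of the augmentation.
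The preimage of $1$ is the \emph{residue} of $g$. It generates $A^*$, and so does not vanish on the socle.

We describe jets together with a multiplication table for their local algebra, a device used for classical Thom polynomials by Kazarian \cite{Ka}.
Let $V:=\bC^{\mu-1}$, and let $\cF$ be the set of all triples
$$(f,\beta,v)\in J\times\Hom(\Sym^2V,V)\times V^m$$
with the following properties:
\begin{itemize}
\item[(F1)] The multiplication $\beta$ is associative, and all products of $\mu$ elements of $V$ vanish. So $A:=\bC\oplus V$ is a local algebra with maximal ideal $V$.
\item[(F2)] $f_i(v)=0$ in $A$ for $i=1,\dots,m$.
\item[(F3)] The tensor $\Delta_f(v\otimes 1,1\otimes v)\in A\otimes A$ is non-degenerate.
\end{itemize}
The first two conditions are closed, and the third is the non-vanishing of one determinant. So $\cF$ is an affine variety, on which $GL(V)$ acts.

\begin{lem}\label{frames}
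Assume \textup{(F1)} and \textup{(F2)}. Then \textup{(F3)} holds if and only if the homomorphism $\psi:Q_f\to A$ with $\psi(x_i)=v_i$ is bijective.
The projection $\cF\to M_\mu$ is a principal $GL(V)$-bundle, and $M_\mu$ is affine.
\end{lem}

\begin{proof}
Since $k\geq\mu$, the ideal $\fm^k$ maps to zero in $A$, so that $\psi$ is well defined. If $\psi$ is bijective, then $f\in M_\mu$ and (F3) follows from (\ref{SS}).

Assume conversely (F3). The tensor in (F3) lies in $\psi(Q_f)\otimes\psi(Q_f)$, so $\psi$ is surjective.
The polynomials $g_i:=f_i+x_i^{k+1}$ have only finitely many common zeros, and there are surjections
$$\bC[[x]]/(g)\to Q_f\to A\:.$$
The socle of the first algebra is spanned by $\Delta_g(0,x)$, which is congruent to $\Delta_f(0,x)$ modulo $\fm^k$.
Its image in $A$ is thus the contraction of the tensor in (F3) with the augmentation, and this is not zero.
As every non-zero ideal contains the socle, both surjections are bijective.

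The maximal ideals of the algebras $Q_f$ form a vector bundle of rank $\mu-1$ on $M_\mu$, being the cokernel of a bundle map of constant rank.
A frame of this bundle determines $\beta$ and $v$, and a point of $\cF$ determines a frame by means of $\psi$.
These are mutually inverse morphisms, so that $\cF$ is the frame bundle. Hence $M_\mu=\cF/GL(V)$ is affine.
\end{proof}

This already proves the second case of Theorem \ref{affine}. Indeed, the boundary of $\eta$ consists of orbits of larger codimension.
Under assumption (2) it cannot meet $M_\mu$, so that $\eta$ is closed in $M_\mu$.

For the first case we use the residue to remove most of the automorphisms of $Q$. By Cramer's rule the residue $\rho\in A^*$ is a regular function of the point of $\cF$.
So there is a $GL(V)$-equivariant morphism of affine varieties
$$\Phi:\cF\to\cT:=\Hom(\Sym^2V,V)\times V^*\:,\qquad(f,\beta,v)\mapsto(\beta,\rho|V)\:.$$
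Let $O\subset\cT$ be the set of all $(\beta,\rho)$ such that $\beta$ makes $V$ isomorphic to the maximal ideal $\fm_Q$ of $Q$, and $\rho$ does not vanish on the socle.
Then $\Phi^{-1}(O)$ is the preimage of $\eta$ in $\cF$. By Lemma \ref{frames} it suffices to show that $\Phi^{-1}(O)$ is affine.

\begin{lem}\label{orbit}
If $Q$ is quasi-homogeneous, then $O$ is a single $GL(V)$-orbit, with stabilizers of dimension $\kappa-\mu+1$.
\end{lem}

\begin{proof}
The tangent space of the contact orbit at $f\in\eta$ is the image in $J$ of $(f)^{\oplus m}+df(\fm^{\oplus m})$. So the normal space is the cokernel of
$$df:\fm_Q^{\oplus m}\to\fm_Q^{\oplus m}\:.$$
The kernel of this endomorphism consists of the derivations of $Q$ with values in $\fm_Q$, i.e.\ it is the Lie algebra of $\Aut(Q)$.
Hence $\dim\Aut(Q)=\kappa$.

It remains to show that $\Aut(Q)$ acts transitively on the set of all $\rho\in\fm_Q^*$ which do not vanish on the socle.
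This set is irreducible of dimension $\mu-1$, so it is enough to see that every orbit in it is open. Let $\epsilon$ be the Euler derivation of a grading of $Q$
with positive weights on $\fm_Q$. The tangent space of the orbit of $\rho$ contains the functionals
$$z\mapsto\rho\big(q\cdot\epsilon(z)\big)\qquad(q\in Q)\:.$$
Every non-zero ideal of $Q$ contains the socle, so the functionals $z\mapsto\rho(qz)$ have no common zero in $\fm_Q\setminus\{0\}$ and fill up $\fm_Q^*$.
As $\epsilon$ is bijective on $\fm_Q$, the tangent space is all of $\fm_Q^*$.
\end{proof}

If these stabilizers are not reductive, then $O$ is not affine. We will complete a finite cover of $O$ to an affine variety, by adding only points which cannot come from complete intersections.
The reason is the following lemma. It is a special case of the solvability of the connected automorphism group of a finite-dimensional
complete intersection, conjectured by Halperin and proved in \cite{Pe}. We give a short direct argument.

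\begin{lem}\label{sl2}
Every algebraic action of $SL_2$ by automorphisms on a finite-dimensional local complete intersection $A$ is trivial.
\end{lem}

\begin{proof}
By complete reducibility we can write $A=\Sym(E)/I$, with $E$ a submodule of the maximal ideal which is complementary to its square.
We can also choose a submodule $R\subset I$ complementary to $E\cdot I$. Then $\dim R=\dim E$, because $A$ is a complete intersection.
The inclusion of $R$ defines an equivariant polynomial map $g:E^*\to R^*$ without constant or linear terms, and $0$ is an isolated point of $g^{-1}(0)$. Therefore
\begin{equation}\label{dim}
g(L)\subset L'\quad\Longrightarrow\quad\dim L\leq\dim L'
\end{equation}
for linear subspaces $L\subset E^*$ and $L'\subset R^*$.

Let $e_i$ and $r_i$ be the multiplicities of the weight $i$ in $E^*$ and $R^*$. We apply (\ref{dim}) to the subspaces of positive, of zero and of negative weights.
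Since the total dimensions agree, we get
$$e_0=r_0\qquad\text{and}\qquad\sum_{i>0}e_i=\sum_{i>0}r_i\:.$$
As $g$ has no linear terms, it maps the positive part of $E^*$ into the weights $\geq 2$. So $r_1=0$ by (\ref{dim}).
Next apply (\ref{dim}) to the subspaces fixed by the upper triangular unipotent subgroup. This gives $e_0+e_1\leq r_0+r_1$, so that $e_1=0$.
But then the positive part of $E^*$ is mapped into the weights $\geq 4$, and $r_2=0$ as well.
An $SL_2$-module without the weights $1$ and $2$ is trivial. Hence $\sum_{i>0}e_i=\sum_{i>0}r_i=0$, and $E$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Case (2) was done above, so assume (1). By Lemma \ref{orbit} the stabilizer $H\subset GL(V)$ of a point $o\in O$ has dimension at most one.
If $H$ is reductive, then $O=GL(V)/H$ is affine, and so is $\Phi^{-1}(O)=\cF\times_\cT O$.

Otherwise the identity component $H^0$ is the additive group. By the Jacobson-Morozov theorem there is a homomorphism $SL_2\to GL(V)$ which maps the upper triangular unipotent
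subgroup $U$ onto $H^0$. We use the classical passage from $U$-invariants to $SL_2$-covariants (see \cite{Gr}). The orbit map of $o$,
$$\bC^2\setminus\{0\}=SL_2/U\to\cT\:,$$
extends by normality to an equivariant morphism $\theta:\bC^2\to\cT$. The point $\theta(0)$ is fixed by $SL_2$, which acts non-trivially on $V$.
All multiplications in the image of $\Phi$ define complete intersections. So by Lemma \ref{sl2} the $GL(V)$-orbit of $\theta(0)$ does not meet $\Phi(\cF)$.

The group $SL_2$ acts with finite stabilizers on the affine variety $GL(V)\times\bC^2$, so there is an affine geometric quotient
$$\overline{O}:=\big(GL(V)\times\bC^2\big)/SL_2\:.$$
It maps to $\cT$ by $[g,z]\mapsto g\cdot\theta(z)$, and its open subset $\{z\neq 0\}$ is $GL(V)/H^0$.
We have just seen that the image of the complement of this open subset is disjoint from $\Phi(\cF)$. Consequently
$$\cF\times_\cT\big(GL(V)/H^0\big)=\cF\times_\cT\overline{O}$$
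is affine. The left hand side is a finite cover of $\Phi^{-1}(O)$, because $GL(V)/H^0\to O$ is finite and surjective.
By Chevalley's theorem on finite surjections, $\Phi^{-1}(O)$ is affine. Hence so is $\eta=\Phi^{-1}(O)/GL(V)$.

It remains to go through the list of Theorem \ref{main}. The dimensions and codimensions are as follows (see \cite{Ma6,Ri2}, or use the normal space in the proof of Lemma \ref{orbit}):
$$\begin{array}{c|cccc}
Q&A_n&I_{a,b}&(x^2,y^3)&(x^2+y^3,xy^2)\\ \hline
\mu&n+1&a+b&6&7\\
\kappa&n&a+b&7&8
\end{array}$$
So $A_n$ and $I_{a,b}$ satisfy (1). Let $Q$ be one of the last two algebras, and let $Q'$ be a complete intersection of the same dimension $\mu\leq 7$.
The dimension of $Q'$ is at least the product of the orders of its equations, so its embedding dimension is at most two. If it is one, then $Q'=A_{\mu-1}$.
Otherwise $Q'=\bC[[x,y]]/(f_1,f_2)$, and the quadratic parts of $f_1,f_2$ are not both zero. If their span contains a non-degenerate form, then we may assume $f_1=xy$ by the Morse lemma,
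and $Q'\simeq I_{a,b}$ with $a+b=\mu$. In these cases $\kappa(Q')<\kappa(Q)$.

In the remaining case the span is a line generated by a square. By Weierstrass preparation and division we may assume
$$f_1=x^2+p(y)\:,\qquad f_2=x\,q(y)+r(y)\:,$$
with $p,q,r$ of orders at least $3,2,3$. Then $\mu$ is the order of the norm $r^2+pq^2$ of $f_2$.
If $\mu=6$, then $r$ has order $3$, and for the weights $(5,4)$ of $(x,y)$ the initial forms of $f_1,f_2$ generate $(x^2,y^3)$.
If $\mu=7$, then $p$ has order $3$, $q$ has order $2$ and $r$ has order at least $4$. For the weights $(3,2)$ the initial forms then generate $(x^2+y^3,xy^2)$, after rescaling $y$.
In both cases weighted rescaling shows that $\eta(Q)$ lies in the closure of $\eta(Q')$. So $\kappa(Q')\leq\kappa(Q)$, and $Q$ satisfies (2).
\end{proof}

We close with the application to singularity loci of maps.

\begin{proof}[Proof of Corollary \ref{maps}]
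Cover $M$ by affine open sets $M'$ which have \'etale coordinates and are mapped into open subsets of $N$ with \'etale coordinates.
The Taylor coefficients of $F$ define a morphism $M'\to J$, and $Y\cap M'$ is the preimage of $\eta$. So $Y\cap M'$ is affine by Theorem \ref{affine},
i.e.\ the inclusion $j:Y\to M$ is an affine morphism. The same is then true for each irreducible component of $Y$. The first claim follows,
since the complement of an affinely embedded dense open subset of an irreducible variety is empty or of pure codimension one.

If $Y$ is smooth of pure dimension $d$, then $j_!\bQ_Y[d]$ is a perverse sheaf \cite[Cor.~4.1.3]{BBD}, so its characteristic cycle is effective.
By Kashiwara's index theorem \cite[Ch.~IX]{KS}, the intersection number of this cycle with the zero section of $T^*M$ is $(-1)^d\chi(Y)$.
For $T^*M$ globally generated this number is non-negative \cite[Thm.~12.1]{Fu}.
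\end{proof}

\begin{rem}
We do not know an equidimensional contact orbit of finite germs which is not affine. The assumption $\kappa\leq\mu$ was used only to bound the dimension of $H$ by one.
For a larger unipotent stabilizer, the points of an affine completion of $O$ need not be fixed by a copy of $SL_2$, so that Lemma \ref{sl2} alone does not suffice.
\end{rem}

\end{document}
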